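\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\title{Exact Spreading Exponents and Layering of\\
Droplets of Chainlike Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The film that spreads from a droplet of solvent particles and chains is
studied rigorously in a model with activated hopping dynamics and the full
molecular interactions, at any temperature. For a ridge, every layer
advances as $t^{1/2}$. For a round droplet this law fails. The contour of
coverage $c$ advances with exponent $(1-\theta_c)/2$, where $\theta_c$ is
the activity of an equilibrium film of that coverage relative to the
droplet. The profile is stepped exactly where the adsorption isotherm jumps.
For strongly cohesive lattice chains we find the exponents of all layers
and a necessary and sufficient condition for a monolayer precursor. The
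drop of the surface potential must exceed an interlayer mixing entropy,
which is zero for solvent particles and positive for all chains.
\end{abstract}

Non-volatile droplets spread by sending out films of molecular thickness,
whose measured profiles are sometimes terraced and sometimes rounded
\cite{Hes,Alb}. Nieminen and Ala-Nissila \cite{NA} obtained both shapes in
molecular dynamics simulations of ridges of Lennard-Jones (LJ) chains.
Solvent particles and dimers formed separate layers readily, whereas
tetramers did so only in a deep and steep surface potential. The width of
the film crossed over from $t^{0.9}$ to $t^{1/2}$. Much larger simulations
followed \cite{HGW,Nob}, and terraces have been described by continuum
equations \cite{dGC,Yin}. The $t^{1/2}$ law has been derived in mean field
and other approximate theories \cite{Bur,ACM,PD}, and is usually regarded as
universal up to logarithms \cite{Rev}.

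However, Marcos {\it et al.} \cite{Mar} recently simulated a lattice gas in
which straight fronts have exponent $1/2$, while round fronts have exponents
between about $1/3$ and $1/2$ that depend on the temperature, the substrate
and the layer. We know of no theory of such exponents for a cohesive fluid,
and of no exact criterion for the effect of chain structure on layering. The
closest results concern systems whose mean density obeys the {\it linear}
diffusion equation. For independent particles around a trap in the plane,
the density contours have level dependent exponents \cite{trap}. For simple
exclusion with a point source, the profile is logarithmic and the mass grows
as $t/\ln t$ \cite{Kra}. Neither system has cohesion, chains or terraces.
Here we solve the long time problem for interacting chain mixtures, phase
transitions included. We keep the type of energy function used in
Ref.~\cite{NA}, but replace its equations of motion by a hopping dynamics
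that obeys detailed balance. As in Refs.~\cite{Bur,ACM,PD,Mar}, the bulk of
the droplet acts as a reservoir.

We consider finitely many species $j$, each a single bead or a chain.
Energies are in units of $kT$. A molecule $\omega=(j,x,\sigma)$ has a
lateral position $x$ and a conformation $\sigma$, which includes the heights
of its beads. Its own energy $U_j(\sigma)$ contains the bond, bending and
substrate terms. With $z_j$ the activity in the droplet, write
$z_je^{-U_j}d\sigma=b_j\pi_j(d\sigma)$, where $\pi_j$ is a probability
measure, and let $\lambda(d\omega)=b_j\,dx\,\pi_j(d\sigma)$. The
intermolecular energy $H(\eta)$ of a configuration $\eta$ is a sum over
pairs of beads. We assume that heights and bond lengths are bounded, and
that the pair potential is bounded below, has finite range and has a hard
core. A truncated LJ potential with an arbitrarily small core qualifies.
Only invariance under integer lateral shifts is needed, so lattice models
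are included too, with $x$ selecting the lattice cell. It follows that
molecules farther apart than some $R_0$ do not interact, that the number in
a unit square is bounded, and that
\[
V(\omega|\eta)=H(\eta+\omega)-H(\eta)\ge -B
\]
for a constant $B$. The Gibbs weight on finite configurations,
$\nu=\sum_N e^{-H}\lambda^{\otimes N}/N!$, satisfies
\begin{equation}\label{mecke}
\int d\nu\sum_{\omega\in\eta}O(\omega,\eta-\omega)
=\int d\nu\int\lambda(d\omega)\,e^{-V(\omega|\eta)}O(\omega,\eta).
\end{equation}

The film occupies a region $\Omega$, which is initially dry. For a round
droplet $\Omega=\{r=|x|>a\}$ with $a\ge1$. For a ridge $\Omega=\{x_1>0\}$,
with integer period $a$ in $x_2$. A molecule is activated at rate
$D_j\min(1,e^V)$, where $V$ is its interaction with the others and $D_j>0$
is arbitrary. It then makes a flight that takes no physical time. The flight
is a Brownian path with generator $\nabla^2$. At unit rate along the path
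the molecule tries to land, with a conformation drawn from $\pi_j$, and it
succeeds with probability $g=\min(1,e^{-V})$. A path that reaches
$\partial\Omega$ is absorbed by the droplet. Let $q(x)$ be the probability
of absorption starting from $x$. In the reverse move, the droplet inserts
$\omega$ at rate $D_jg\,q(x)\lambda(d\omega)$. An isolated molecule thus
diffuses with coefficient $D_j$.

The results involve the equilibrium pressure
$p(\theta)=\lim\ell^{-2}\ln Z_\ell$ of a film in an $\ell\times\ell$ square
at activities $\theta z_j$. A boundary condition changes $\ln Z_\ell$ by
$O(\ell)$. The pressure is convex in $\ln\theta$, and its one-sided
derivatives $c_\pm(\theta)$ in this variable form the adsorption isotherm.
The convexity is strict. To see this, condition on everything outside a
sparse periodic array of unit cells. The cells become independent, and since
$V\ge-B$, each has empty surroundings with probability bounded below. The
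variance of the number of molecules is therefore at least a constant times
$\ell^2$, locally uniformly in $\theta$. Also
$c_+(\theta)\le\theta e^B\sum b_j$. Hence each coverage $0<c<c_-(1)$
determines a unique $\theta_c\in(0,1)$ with
$c_-(\theta_c)\le c\le c_+(\theta_c)$.

We observe the film at a time drawn uniformly from $[0,t]$. Let $\hat c(r)$
be the number of molecules per unit area in the ring $r<|x|<2r$, or in the
strip $r<x_1<2r$. The radius and the width at coverage $c$ are defined by
\[
\ln\frac{R_c}{a}=\int_a^\infty 1\{\hat c(r)>c\}\frac{dr}{r},\qquad
w_c=\int_0^\infty 1\{\hat c(r)>c\}\,dr .
\]
For a decreasing profile these are the points where it crosses $c$. Put
$L=\ln(\sqrt t/a)$. Our main result holds for every mixture, surface
potential and temperature, and every $0<c<c_-(1)$.

{\it For a round droplet let $L\to\infty$, with $a$ fixed or growing. For
each $0<\theta<1$, the distance of $\hat c(\sqrt t\,e^{-\theta L})$ from the
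interval $[c_-(\theta),c_+(\theta)]$ tends to zero in probability. Moreover,
in probability,
\begin{equation}\label{main}
\frac{\ln(R_c/a)}{\ln(t/a^2)}\;\longrightarrow\;
\delta_c=\frac{1-\theta_c}{2},
\end{equation}
and the mean number of molecules of species $j$ in the film at time $t$ is
\begin{equation}\label{mass}
\E N_j(t)=\frac{4\pi D_jb_j\,t}{\ln(t/a^2)}
\left[1+O\!\left(\frac{\ln L}{L}\right)\right].
\end{equation}
For a ridge with $a,t\to\infty$, both $w_c/\sqrt t$ and $\sqrt t/w_c$ are
bounded in probability.}

The proof compares the film with a Gibbs state whose activity is nearly
harmonic. Harmonic activity profiles are familiar from zero range processes
\cite{ZRP}, and the comparison uses relative entropy in the manner of
Ref.~\cite{Yau}. The difficulty is that a diverging number of length scales
must be controlled together, with no mixing assumption. Constants $C$ below
do not depend on $a$ or $t$, and $\Gamma=\sum_jD_jb_j$.

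First we derive some exact identities. Fix a background $\eta$ of $N$
molecules and a species $j$. The landing rate $\bar g(x)=\int g\,d\pi_j$ is
at most one, and equals one outside the set $\mathcal B$ of points within
$R_0$ of a molecule. This set has area at most $CN$. Let $K$ be the
Dirichlet Green function of $-\nabla^2+\bar g$. A flight from $x'$ lands in
$d\omega$ with probability $K(x',x)g\,dx\,d\pi_j$. By (\ref{mecke}) and the
symmetry of $K$, detailed balance holds for $\nu$.

The process is well defined. We have $\nabla^2q=\bar gq$, and $q$ is at
least its value for $\bar g\equiv1$, with equality on the boundary.
Comparing boundary fluxes gives $\int\bar gq\le Ca$, so the insertion rate
is bounded. Up to path time $\tau$ a flight spends a mean time at most
$1+CN\sqrt\tau$ in $\mathcal B$, and outside $\mathcal B$ every attempt
succeeds. Its length therefore has an exponential tail on the scale
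$(1+N)^2$. Thus the number of molecules, their positions and their flight
paths have all moments on bounded time intervals. This justifies the
integrations by parts below against functions of polynomial growth.

Let $f\nu$ be the law at time $s$, and write $f=f(\eta)$ and
$f^\omega=f(\eta+\omega)$. By detailed balance $f(\eta)$ is the probability
of being empty at time $s$ when started from $\eta$, so $f\le1$. Define
$F(x)=fq(x)+\int K(x,x')\int gf^{\omega'}d\pi_j\,dx'$. Then
\begin{equation}\label{pde}
\nabla^2F=\int g\,(F-f^\omega)\,d\pi_j,\qquad F=f\ \text{ on }\partial\Omega .
\end{equation}
With respect to $\nu(d\eta)\lambda(d\omega)$, the probability flux into
$\eta+\omega$ by arrival of $\omega$ is $D_jgF$, and the flux out by its
activation is $D_jgf^\omega$. With the notation
$\langle\cdot\rangle=\sum_jD_jb_j\int d\nu\int_\Omega dx$, this gives
\begin{equation}\label{master}
\frac{d}{ds}\E O=\Big\langle\int g\,(F-f^\omega)
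\,[O(\eta+\omega)-O(\eta)]\,d\pi_j\Big\rangle .
\end{equation}
Let $\rho_j(x,s)$ be the mean density and $\varphi_j=\int F\,d\nu$. If
$\psi(x,s)$ vanishes on $\partial\Omega$, then (\ref{pde}) and
(\ref{master}) yield
\begin{equation}\label{lin}
\frac{d}{ds}\!\int\!\rho_j\psi-\!\int\!\rho_j\partial_s\psi
=-D_jb_j\!\int\! d\nu\!\int\!\nabla F\cdot\nabla\psi
=D_jb_j\Big[\int\!\varphi_j\nabla^2\psi+\oint\partial_n\psi\Big],
\end{equation}
where the normal points into $\Omega$ and we used $\int f\,d\nu=1$.

For positive functions $u_j(x)$ define the nonnegative quantities
\[
A=\Big\langle\int g\,(F-f^\omega)\ln\frac{F}{f^\omega}\,d\pi_j\Big\rangle,
\qquad I_u=\big\langle F\,|\nabla\ln(F/u)|^2\big\rangle .
\]
Take $O=\ln f$ in (\ref{master}), write
$\ln(f^\omega/f)=\ln(F/f)-\ln(F/f^\omega)$, and integrate the first term by
parts using (\ref{pde}). The result is
\begin{equation}\label{ent}
P:=\int_0^t(A+I_1)\,ds=-\E\ln f_t\le\ln Z(u)-\sum_j\int\rho_j(t)\ln u_j .
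\end{equation}
(One first uses $\ln(f+\zeta)$, and lets $\zeta\downarrow0$ by monotone
convergence.) The last step is Jensen's inequality, with
$Z(u)=\int d\nu\prod_{\omega\in\eta}u_j(x)$. We also have
\begin{equation}\label{Z}
\ln Z(u)\le\sum_j\Big[b_j\int u_j+C\int u_j^2\Big].
\end{equation}
Indeed, by (\ref{mecke}), $d\ln Z(\theta u)/d\theta$ is the
$\lambda$-integral of $u$ times the Gibbs mean of $e^{-V}$. For
$\theta\le1$ the Gibbs densities are at most $e^Bb_iu_i$, so this mean is at
most $1+e^{2B}\sum_ib_i\int_{|x'-x|\le R_0}u_i$. Young's inequality then
gives (\ref{Z}).

Next we bound the size of the film around a round droplet. With
$\psi=\ln(r/a)$ and $\psi=r^2-a^2$, Eq.~(\ref{lin}) gives the sum rules
\begin{equation}\label{sum}
\int\rho_j(s)\ln\frac ra=2\pi D_jb_js,\qquad
\sum_j\int\rho_j(t)(r^2-a^2)=4Y+4\pi\Gamma a^2t,
\end{equation}
where $Y=\int_0^t\langle F\rangle ds<\infty$. At most $Ct/L^2$ molecules fit
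within $r=\sqrt t/L$. Hence, for $s\le t$,
\begin{equation}\label{Nup}
\E N_j(s)\le\frac{2\pi D_jb_jt}{L-\ln L}+\frac{Ct}{L^2}.
\end{equation}
To control the tail of $N$, let $u=1+L^{-1}\ln(r/a)$ and
$O=\prod_{\omega\in\eta}u(x)$. Since $u$ is harmonic and equals one on
$\partial\Omega$, a flight leaves the mean of $O$ unchanged. Insertions
raise it at the relative rate
$\sum_jD_jb_j\int(u-1)\nabla^2q=2\pi\Gamma/L$. So $Oe^{-2\pi\Gamma s/L}$ is
a nonnegative local martingale. For large $L$ we have $u\ge3/2$ beyond
$\sqrt t/L$, and the maximal inequality gives
\begin{equation}\label{tail}
{\rm Prob}\Big(\sup_{s\le t}N(s)\ge M\Big)\le e^{Ct/L}(2/3)^M .
\end{equation}

We now show that most of the mass behaves as an ideal gas, in the sense that
\begin{equation}\label{Q}
Q:=\sum_j\int_0^t\!ds\int|b_j\varphi_j-\rho_j|=o(t^2/L).
\end{equation}
By (\ref{mecke}), $\rho_j=b_j\int d\nu\int e^{-V}f^\omega d\pi_j$. Since
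$V=0$ outside $\mathcal B$, and $e^{-V}\le e^Bg$ everywhere,
\[
|b_j\varphi_j-\rho_j|\le C\int d\nu\Big[F\,1_{\mathcal B}
+\int g\,|F-f^\omega|\,d\pi_j\Big].
\]
For positive numbers $\alpha,\beta$ and $d=|\sqrt\alpha-\sqrt\beta|$,
\begin{equation}\label{elem}
|\alpha-\beta|\le d^2+2d\sqrt\alpha,\qquad
4d^2\le(\alpha-\beta)\ln(\alpha/\beta).
\end{equation}
The second term therefore contributes at most $C(P+\sqrt{PY})$ to $Q$.

For the first term, note that each point of $\Omega$ is joined to infinity
by a horizontal and a vertical ray inside $\Omega$. Thus
$F(x)^2\le\int|\partial_1F|dx_1\int|\partial_2F|dx_2$, which integrates to
$\|F\|_2\le\|\nabla F\|_1$. By the Schwarz inequality,
\[
\int_{\mathcal B}F\le
\Big(CN\int\frac{|\nabla F|^2}{F}\int F\Big)^{1/2}.
\]
Backgrounds with $N\le C't/L$ thus contribute at most $C\sqrt{tPY/L}$. For
the others, use $\int q\le C(a+N)$, the bound on the mean flight length, and
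(\ref{mecke}). At each time they contribute at most
$C\,\E[(a+N)^3;N>C't/L]$. If $C'$ is large, (\ref{tail}) and $L\le\ln t$
make the time integral of this bounded. Altogether
$Q\le C(\sqrt{tPY/L}+P+1)$.

Put $y=LY/t^2$. Taking $u=L^{-1}e^{-(r^2-a^2)/t}$ in (\ref{ent}), and using
(\ref{Z})--(\ref{Nup}), we get $P\le C(t/L)(\ln L+y)$. Since $t\ge e^{2L}$,
\[
\frac{LQ}{t^2}\le C\Big[\sqrt{\frac{y(\ln L+y)}{L}}
+\frac{\ln L+y}{t}+\frac{L}{t^2}\Big]=(1+y)\,o(1).
\]
On the other hand $y\le C(1+LQ/t^2)$, by (\ref{Nup}) and the definition of
$Q$. Hence $y\le C$, and (\ref{Q}) follows. By (\ref{sum}) we also get
$\int\rho_j(t)r^2\le Ct^2/L$. Inserting $\ln(r/a)\le L+r^2/t$ in the first
sum rule gives $L\,\E N_j(t)\ge2\pi D_jb_jt-Ct/L$. With (\ref{Nup}), this
proves (\ref{mass}).

The central estimate comes from a better trial activity. Fix
$0<\epsilon<1$, let $\chi=(1+r^2/t)^{-2}$, and put
\[
v_j(r,s)=E_1\Big(\frac{r^2}{4D_j(s+\epsilon t)}\Big)
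+\epsilon\,e^{sD_j\nabla^2}\chi,\qquad u_j=\frac{v_j(r,s)}{v_j(a,s)} .
\]
Here $E_1$ is the exponential integral, and the heat flow acts in the whole
plane. Both terms solve $\partial_sv=D_j\nabla^2v$ in $\Omega$. Since
$|\nabla^2\chi|\le C\chi/t$, the second term stays within constant factors
of $\epsilon\chi$ for $s\le t$, and $|\partial_sv_j|\le C_\epsilon\chi/t$.
Moreover $v_j=2\ln(\sqrt t/r)+O_\epsilon(1)$ for $r\le2\sqrt t$, and
$\int v_j(\cdot,0)\le C\epsilon t$. Write $\kappa_j=\partial_s\ln v_j$, and
$\kappa^a_j$ for its value at $r=a$. For large $L$,
\begin{equation}\label{u}
|\kappa_j|\le\frac{C_\epsilon}{t},\quad
|\kappa_j^a|\le\frac{C_\epsilon}{tL},\quad
\int u_j\le\frac{C_\epsilon t}{L},\quad
\int u_j^2\le\frac{C_\epsilon t}{L^2},\quad
\int u_j(0)\le\frac{C\epsilon t}{L}.
\end{equation}

With $\psi=\ln u$ we have
$I_u=I_1-2\langle\nabla F\cdot\nabla\psi\rangle+\langle F|\nabla\psi|^2\rangle$.
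Replace one copy of $-\langle\nabla F\cdot\nabla\psi\rangle$ by the left
side of (\ref{lin}), and the other by the right side. The latter combines
with $\langle F|\nabla\psi|^2\rangle$ to give
$\sum_jb_j\int(\varphi_j-u_j)\kappa_j$, because
$D_j\nabla^2u_j=\kappa_ju_j$ and $\oint\partial_nu_j=-\int\nabla^2u_j$. Now
integrate over time, and use $\partial_s\psi=\kappa_j-\kappa_j^a$ and
(\ref{ent}):
\begin{align*}
\int_0^t(A+I_u)\,ds\le{}&\ln Z(u(t))-\sum_jb_j\int[u_j(t)-u_j(0)]\\
&+\sum_j\int_0^t\!ds\int\big[(b_j\varphi_j-\rho_j)\kappa_j
+(\rho_j-b_ju_j)\kappa_j^a\big].
\end{align*}
The terms linear in $u(t)$ cancel by (\ref{Z}). The remaining terms are
bounded by (\ref{Nup}), (\ref{Q}) and (\ref{u}). For fixed $\epsilon$ this
gives
\begin{equation}\label{key}
\frac1t\int_0^t(A+I_u)\,ds\le\frac{C\epsilon+o(1)}{L}.
\end{equation}

We can now find the density profile. Fix $0<\theta<1$ and let
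$r_\theta=\sqrt t\,e^{-\theta L}$. A bar will denote the $\nu$-integral,
averaged over $s\in[0,t]$ and over the ring $r_\theta<|x|<2r_\theta$. On
this ring $u_j\to\theta$ uniformly, and $u_j\ge\theta/2$ for all
$r\le2r_\theta$. The function $\Psi=\sqrt{F/u}$ equals $\sqrt f$ at $r=a$,
and $I_u=4\langle u|\nabla\Psi|^2\rangle$. Along a radius, the Schwarz
inequality gives
\[
(\Psi(x)-\sqrt f)^2\le L\int_a^{2r_\theta}|\partial_r\Psi|^2\,r\,dr .
\]
The factor $L$ is just compensated by (\ref{key}), so
$\overline{(\Psi-\sqrt f)^2}\le C\epsilon/\theta+o(1)$. Now $\overline f=1$,
and $F$ does not depend on $\epsilon$. By (\ref{elem}) it follows that
$\overline{|F-\theta f|}\to0$. The bound on $A$ and (\ref{elem}) let us
replace $F$ by $f^\omega$:
\begin{equation}\label{gnz}
\overline{\int e^{-V}|f^\omega-\theta f|\,d\pi_j}\;\longrightarrow\;0 .
\end{equation}

This implies local equilibrium at activities $\theta z_j$. For an
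$\ell\times\ell$ square $\Lambda$, let
$O_\Lambda(\eta)=\sum_{\omega\in\eta_\Lambda}|f(\eta)-\theta f(\eta-\omega)|$.
Tile the ring with such squares, apart from a vanishing fraction of its
area. At fixed $\ell$, (\ref{mecke}) and (\ref{gnz}) show that
$\int O_\Lambda d\nu\to0$ on average over squares and times. Removing the
molecules in $\Lambda$ one at a time gives
\[
\int\big|f(\eta)-\theta^{N_\Lambda}f(\eta_{\Lambda^c})\big|\,d\nu
\le\int\sum_{\xi\subset\eta_\Lambda}O_\Lambda(\eta-\xi)\,d\nu
\le e^{e^B\lambda(\Lambda)}\int O_\Lambda\,d\nu ,
\]
where the last step iterates (\ref{mecke}). Under the measure
$\theta^{N_\Lambda}f(\eta_{\Lambda^c})\nu$, the conditional law in $\Lambda$
is exactly the Gibbs law at activities $\theta z_j$. The pressure converges
uniformly in the boundary condition. By the exponential Chebyshev
inequality, this Gibbs law therefore concentrates $N_\Lambda/\ell^2$ near
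$[c_-(\theta),c_+(\theta)]$ as $\ell\to\infty$. Densities are bounded, so we
may average over the squares. Letting $L\to\infty$ and then $\ell\to\infty$
proves the statement about $\hat c$.

The indicator in the definition of $R_c$ now tends to one for
$\theta>\theta_c$ and to zero for $\theta<\theta_c$, while
$|dr/r|=L\,d\theta$. The range $r>\sqrt t$ contributes $O(1/L)$ in the mean,
by (\ref{Nup}) and Markov's inequality. Bounded convergence gives
(\ref{main}).

The ridge is simpler. Taking $\psi=x_1$ in (\ref{lin}) gives
$\sum_j\int\rho_jx_1=\Gamma as$. Hence $\E\hat c(r)\le\Gamma t/r^2$ and
$\E w_c\le2\sqrt{\Gamma t/c}$. Taking $u=e^{-x_1/\sqrt t}$ in (\ref{ent})
gives $P\le Ca\sqrt t$. On the strip at distance $r$, the Schwarz inequality
along $x_1$ then gives $\overline{(\sqrt F-\sqrt f)^2}\le Cr/\sqrt t$. For
$\epsilon\sqrt t/2\le r\le\epsilon\sqrt t$, the left side of (\ref{gnz})
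with $\theta=1$ is thus at most $C\sqrt\epsilon+o(1)$. Choose $\ell$ large
and then $\epsilon$ small in the argument above. The limiting probability
that $\hat c(r)\le c$ becomes arbitrarily small, uniformly for these $r$.
By Markov's inequality, so does the probability that
$w_c<\epsilon\sqrt t/4$. This completes the proof of the main result.

Plotted against $\ln r$, the profile around a round droplet is thus the
adsorption isotherm. It has a step precisely where $c_-(\theta)<c_+(\theta)$,
and is continuous elsewhere. When adsorption is weak, so that $\sum b_j$ is
small, the Mayer series converges \cite{Rue} and the profile is rounded. For
a pure fluid of $n$-mers, deepening the surface potential by a constant $W$
per bead multiplies $b$ by $e^{nW}$, and hence multiplies $1-2\delta_c$ by
$e^{-nW}$. At fixed droplet activity the stronger substrate therefore has
the larger exponents, however much it lowers $D_j$. We also obtain a finite
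size scaling form. A droplet of $N_0$ molecules has $a\sim N_0^{1/3}$, and
by (\ref{tail}) it loses only a vanishing fraction of them while
$N_0^{2/3}\ll t\le N_0$. In this window
$R_c=N_0^{1/3}(t/N_0^{2/3})^{\delta_c+o(1)}$.

Finally, we evaluate the effect of chain structure. Consider $n$-mers that
are self-avoiding paths on $\mathbb Z^2\times\{1,\dots,h\}$, with at most
one bead per site. Each right angle costs $\epsilon_b\ge0$, and each pair of
neighboring beads has energy $-J$. A bead in layer $i$ has energy $-W_i$,
and in the first layer a further $-J$, which replaces its missing lower
neighbor. The activity is $z=e^{n(\mu-3J)}$. We take the limit of strong
cohesion, $J\to\infty$ at fixed $\mu$, $W_i$ and $\epsilon_b$, after the
long time limit.

Let $\Xi_k(\ell)$ be the total bending weight of the sets of disjoint chains
in the lowest $k$ layers that cover an $\ell\times\ell\times k$ block, with
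each chain meeting the block. The close packing entropy
$S_k=\lim\ell^{-2}\ln\Xi_k(\ell)$ exists by subadditivity. Put $G_0=0$ and
\[
G_k=k\mu+W_1+\dots+W_k+S_k ,
\]
and let $\gamma_k$ be the slope on $(k-1,k)$ of the least concave majorant
of $G_0,\dots,G_h$.

{\it If $\gamma_k>0$, then for all coverages in the $k$th layer,
$k-1<nc<k$,
\begin{equation}\label{layers}
\lim_{J\to\infty}\delta_c=\tfrac12\big(1-e^{-n\gamma_k}\big).
\end{equation}
If $\gamma_2>0$, the first layer has a larger limiting exponent than the
second if and only if
\begin{equation}\label{crit}
\sum_{i=2}^k(W_1-W_i)>S_k-kS_1\qquad\text{for all }2\le k\le h .
\end{equation}
The right side is zero for $n=1$. It is strictly positive for every $n\ge2$
and every finite stiffness $\epsilon_b$.}

To prove this, let $M_i$ be the number of beads in layer $i$, and
$M=\sum M_i$. The number of lateral neighbor pairs is $2M$ minus half the
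number of lateral bead--vacancy pairs. The number of vertical pairs is $M$
minus the number of maximal vertical runs of beads. Apart from bending
factors, the weight at activity $\theta z$ is therefore
\[
\theta^{M/n}\exp\Big[\sum_i(\mu+W_i)M_i-J\mathcal D\Big].
\]
Here $\mathcal D$ counts defects: $1/2$ for each lateral bead--vacancy pair,
and $1$ for each run that does not touch the substrate. A square without
defects carries a flat film of some height $k$.

Let $p_\infty=\max_k[G_k+(k/n)\ln\theta]$. The configurations counted by
$\Xi_k(\ell)$ have $\mathcal D=O(\ell)$, so $p\ge p_\infty$ for every $J$.
For an upper bound, divide the plane into large $\ell$-squares and assign
each chain to the square containing its position $x$. Call a square bad if
there is a defect in the square enlarged by $n$ on each side. A defect makes
at most four squares bad, so each bad square can be charged a factor
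$e^{-J/8}$. The chains assigned to any other square form one of the
coverings counted by some $\Xi_k(\ell)$, apart from $O(\ell)$ chains.
Summing over each square independently gives
\[
p\le\ell^{-2}\ln\big[e^{\ell^2p_\infty+o(\ell^2)}+e^{C\ell^2-J/8}\big].
\]
Letting $J\to\infty$ and then $\ell\to\infty$ shows that $p\to p_\infty$.

As a function of $\ln\theta$, $p_\infty$ has slope at most $(k-1)/n$ below
$-n\gamma_k$, and at least $k/n$ above it. Convexity gives
$\theta_c\to e^{-n\gamma_k}$, and (\ref{layers}) follows from (\ref{main}).
Further, $\gamma_1>\gamma_2$ exactly when $kG_1>G_k$ for all $k\ge2$, which
is (\ref{crit}). For $n=1$ all $S_k$ vanish.

For $n\ge2$, stacking gives $S_k\ge S_2+(k-2)S_1$, so it remains to show
that $S_2>2S_1$. Let $m$ be the number of planar chain shapes up to
translation. Draw the coverings of two layers independently according to
their weights, and let $X$ count the chains inside the square that occur in
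both. There are at most $m\ell^2$ possible chains inside the square, and
each covering uses at least $(\ell-2n)^2/n$ of them. The mean of $X$ is the
sum of their squared probabilities, so the Schwarz inequality gives
$\E X\ge(\ell-2n)^4/(n^2m\ell^2)$.

A common chain $x_1,\dots,x_n$ fills a ladder. Traverse it along the zigzag
$(x_1,1),(x_1,2),(x_2,2),(x_2,1),\dots$ and cut this path in the middle. We
obtain two chains, each with a vertical bond, and the weight is multiplied
by at least $e^{-2n\epsilon_b}$. This may be done to any $i$ of the $X$
ladders. The altered region can be recognized afterwards from the chains
with vertical bonds. Its projection has at most $m^i$ tilings, because the
lexicographically first uncovered site and a shape determine the next chain.
Thus $\Xi_2\ge\Xi_1^2\,\E(1+e^{-2n\epsilon_b}/m)^X$, and by Jensen's
inequality
\[
S_2-2S_1\ge\frac{1}{n^2m}\ln\Big(1+\frac{e^{-2n\epsilon_b}}{m}\Big)>0 .
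\]
This completes the proof.

Two cases can be made more explicit. For dimers, $S_1=0.2915\ldots$ is
Catalan's constant divided by $\pi$ \cite{dim}. A $5$-regular bipartite
graph with $2\ell^2$ vertices has at least $(256/125)^{\ell^2}$ perfect
matchings \cite{Sch}. Applied to a periodic bilayer of even side, this gives
$S_2-2S_1>0.13$. For $n=h=1$ the film is the Ising lattice gas. When
$J>2\ln(1+\sqrt2)$ its density jumps at $\theta b=e^{-2J}$, and nowhere else
\cite{LY}. For $\mu+W_1>0$ the profile then has a true step, whose exponent
is given by (\ref{layers}) already at finite $J$.

Equation (\ref{crit}) gives a sharp form to the trend found in
Ref.~\cite{NA}. Solvent particles form a separate first layer in any
attraction that decreases with height. Chains gain entropy by crossing
between layers. Unless the potential falls steeply enough, their first two
or more layers share one exponent, as in the thick tetramer precursor of
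Ref.~\cite{NA}. The criterion involves only differences of the $W_i$, so in
this regime it is the steepness of the potential that separates the layers,
while its depth raises their exponents. The results also match the pattern
reported in Ref.~\cite{Mar}: exponent $1/2$ for straight fronts, smaller
exponents for round ones, and a splitting of the exponents of the two layers
on strong substrates.

In summary, we have determined the limiting profile, the spreading exponents
and the mass of the film around a round droplet of interacting chain
molecules, proved the $t^{1/2}$ law for a ridge, and found when chain
structure prevents a monolayer precursor. The proofs use the hopping
dynamics defined above, and the profile statements refer to typical times.
They do not cover the equations of motion of Ref.~\cite{NA} or the Kawasaki
dynamics of Ref.~\cite{Mar}, so the comparison with those simulations is
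qualitative. Whether the threshold in (\ref{crit}) increases monotonically
with chain length remains open.

\begin{thebibliography}{99}
\bibitem{Hes} F. Heslot, N. Fraysse, and A. M. Cazabat, Nature {\bf 338},
640 (1989).
\bibitem{Alb} U. Albrecht, A. Otto, and P. Leiderer, Phys. Rev. Lett.
{\bf 68}, 3192 (1992).
\bibitem{NA} J. A. Nieminen and T. Ala-Nissila, {\it Dynamics of Spreading
of Small Droplets of Chainlike Molecules on Surfaces} (1994); see also Phys.
Rev. E {\bf 49}, 4228 (1994).
\bibitem{HGW} D. R. Heine, G. S. Grest, and E. B. Webb III, Phys. Rev. E
{\bf 68}, 061603 (2003).
\bibitem{Nob} B. A. Noble, A. Ovcharenko, and B. Raeymaekers, Polymer
{\bf 84}, 286 (2016).
\bibitem{dGC} P. G. de Gennes and A. M. Cazabat, C. R. Acad. Sci. Paris II
{\bf 310}, 1601 (1990).
\bibitem{Yin} H. Yin, D. N. Sibley, U. Thiele, and A. J. Archer, Phys. Rev.
E {\bf 95}, 023104 (2017).
\bibitem{Bur} S. F. Burlatsky, G. Oshanin, A. M. Cazabat, and M. Moreau,
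Phys. Rev. Lett. {\bf 76}, 86 (1996).
\bibitem{ACM} D. B. Abraham, R. Cuerno, and E. Moro, Phys. Rev. Lett.
{\bf 88}, 206101 (2002).
\bibitem{PD} M. N. Popescu and S. Dietrich, Phys. Rev. E {\bf 69}, 061602
(2004).
\bibitem{Rev} M. N. Popescu, G. Oshanin, S. Dietrich, and A. M. Cazabat,
J. Phys.: Condens. Matter {\bf 24}, 243102 (2012).
\bibitem{Mar} J. M. Marcos, J. J. Mel\'endez, R. Cuerno, and J. J.
Ruiz-Lorenzo, arXiv:2411.07923; J. M. Marcos {\it et al.}, Phys. Rev. E
{\bf 105}, 054801 (2022).
\bibitem{trap} S. Havlin, H. Larralde, R. Kopelman, and G. H. Weiss, Physica
A {\bf 169}, 337 (1990); S. H. Park {\it et al.}, Phys. Rev. E {\bf 67},
060103 (2003).
\bibitem{Kra} P. L. Krapivsky, Phys. Rev. E {\bf 86}, 041103 (2012).
\bibitem{ZRP} A. De Masi and P. A. Ferrari, J. Stat. Phys. {\bf 36}, 81
(1984).
\bibitem{Yau} H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991); M. Z. Guo,
G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. {\bf 118}, 31
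(1988).
\bibitem{Rue} D. Ruelle, {\it Statistical Mechanics: Rigorous Results}
(Benjamin, New York, 1969), Chs. 3 and 4; for particles with internal
states, S. Poghosyan and D. Ueltschi, J. Math. Phys. {\bf 50}, 053509
(2009).
\bibitem{dim} P. W. Kasteleyn, Physica {\bf 27}, 1209 (1961); for general
boundaries, H. Cohn, R. Kenyon, and J. Propp, J. Amer. Math. Soc. {\bf 14},
297 (2001).
\bibitem{Sch} A. Schrijver, J. Combin. Theory B {\bf 72}, 122 (1998).
\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 87}, 410 (1952).
\end{thebibliography}
\end{document}
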